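# Recovery of planted factors in weighted graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $r$-regular spanning structure hidden in a sparse random graph or hypergraph whose edges carry weights in an arbitrary measurable space. For graphs we prove a conjecture of Sicuro and Zdeborová: almost exact recovery is possible if and only if the Rényi divergence of order $1/2$ between the weight distributions is at least $\log(r\lambda)$, where $\lambda$ is the mean number of false edges at a node. The criterion with $r=2$ also holds for a hidden Hamiltonian cycle. For hypergraphs of every uniformity we compute the limiting conditional entropy of the hidden structure. This gives the sharp recovery threshold for planted hypergraph matchings, in variational form. When edges have at least three nodes, recovery is exact below the threshold and the minimum error jumps at the threshold. No regularity of the weight distributions is assumed.

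**Keywords:** planted matching, planted factor, random hypergraph, Rényi divergence, cavity method.

## 1. Introduction

Particle tracking, genome scaffolding and record linkage all ask for a combinatorial structure to be picked out of a larger set of candidate links. A standard model plants a random *$r$-factor*, a set of edges covering each node exactly $r$ times, among randomly placed false edges. Planted and false edges carry weights with densities $f$ and $g$, respectively. Linking $k$ objects at a time leads to $k$-uniform hypergraphs.

Avrachenkov, Dreveton and Leskelä [2] showed that community recovery with arbitrary interaction distributions is governed by the Rényi divergence of order $1/2$. Their upper bound sums square roots of likelihood ratios, and their lower bound changes measure to the geometric mean $\sqrt{fg}$. Neither step needs regularity of $f$ and $g$.

Our upper bound for planted factors is of the same kind. Here the lower bound cannot be localised at one node, because changing one edge forces other edges to change. We express the conditional entropy as a maximum over local trial experiments, and for graphs the geometric mean appears inside that formula.

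### 1.1 Related work

Planted matchings were introduced in [6]. Moharrami, Moore and Xu [13] analysed maximum likelihood for exponential weights. The threshold for general weights was predicted in [17] and proved for bipartite matchings by Ding, Wu, Xu and Yang [10].

Sicuro and Zdeborová [18] conjectured the threshold for weighted $r$-factors in graphs. Gaudio, Sandon, Xu and Yang [11] proved the unweighted case. Exact recovery of a weighted Hamiltonian cycle was studied in [3], and more general hidden weighted graphs in [12].

For hypergraph matchings, the cavity computation of Adomaityte, Toshniwal, Sicuro and Zdeborová [1] predicts a discontinuous transition. Villani and Yang [19] recently proved necessary conditions and sufficient conditions for recovery, which almost match in the unweighted case. To our knowledge, the sharp threshold at bounded mean degree was open both for weighted graph factors with $r\ge2$ and for hypergraph matchings.

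### 1.2 Main contributions

1. We determine the limiting conditional entropy of the planted factor for all $k$, $r$ and weight distributions (Theorem 3.1).
2. We obtain the sharp recovery threshold. For $k\ge3$ it is the same for exact and almost exact recovery, and the transition is discontinuous (Theorem 3.3).
3. We prove the conjecture of [18] and its analogue for Hamiltonian cycles (Theorem 4.2 and Corollary 4.3).

### 1.3 Outline

Section 2 defines the model. Section 3 treats hypergraphs of any uniformity, and Section 4 treats graphs. Section 5 compares the methods with earlier ones, and Section 6 lists open questions. The entropy formula is proved in the appendices.

## 2. Model description and notations

### 2.1 Planted factor model

Fix integers $k\ge2$ and $r\ge1$, a number $\lambda>0$, and probability densities $f,g$ on a measurable space. An $r$-factor is a family of $k$-subsets of $[n]$ covering each node exactly $r$ times. It has $a=rn/k$ edges, and $n\to\infty$ along values for which $a$ is an integer.

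Let $M$ be a uniformly random $r$-factor. Every other $k$-set is independently a *false edge* with probability
$$\rho=\lambda\Big/\binom{n-1}{k-1}.$$
Edges of $M$ receive weights from $f$ and false edges receive weights from $g$, all independently. The data $X$ consist of the edges of both kinds and their weights. The number $b$ of false edges is observed and is independent of $M$.

### 2.2 Recovery error

The minimum error is
$$\operatorname{err}_n(\lambda)=\min_{\hat M}\,n^{-1}\,\mathbb E|\hat M(X)\triangle M|.$$
An estimator achieves *almost exact recovery* if $\mathbb E|\hat M\triangle M|=o(n)$, and *exact recovery* if $\mathbb P(\hat M=M)\to1$. An observer can simulate additional false edges, so $\operatorname{err}_n$ and the conditional entropy $H(M\mid X)$ are nondecreasing in $\lambda$.

Let $R(M')$ be the likelihood of an $r$-factor $M'$ divided by that of $M$. We write
$$\iota=-\log\mathbb P(M\mid X)=\log\sum_{M'}R(M'),$$
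so that $\iota\ge0$ and $\mathbb E\iota=H(M\mid X)$.

### 2.3 Divergences and binary experiments

Put
$$B=\int\sqrt{fg},\qquad D_{1/2}(f,g)=-2\log B,$$
and let $c=r+\lambda$, $p=r/c$ and $\varphi(u)=u\log u$.

An *experiment* is a pair $A=(A_1,A_0)$ of outcome distributions for a hidden bit. We identify it with the law of the posterior probability $q$ that the bit equals one, under the prior $\operatorname{Ber}(p)$. Experiments then form the compact convex set $\mathcal P$ of probability measures on $[0,1]$ with mean $p$. A convex combination means choosing an experiment at random and disclosing the choice. The product $A\otimes W$ performs two experiments independently on the same bit. The weights define the experiment $S=(f,g)$.

We use three operations on $\mathcal P$.

- $U(A)$ is $c$ times the conditional entropy of a $\operatorname{Ber}(p)$ bit observed through $A$.
- Let $D=r+\operatorname{Poi}(\lambda)$, and let $z\in\{0,1\}^D$ be uniform among vectors with $r$ ones. Observe each coordinate independently through $A$. Then $V(A)$ is the conditional entropy of $z$ given $D$ and the outcomes.
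- The experiment $\hat A$ returns a randomly ordered list. The list contains $\operatorname{Poi}(\lambda)$ samples from $A_0$, together with $r-1$ samples from $A_1$ if the bit is one and $r$ such samples if it is zero.

Thus $\hat A$ describes what the other edges at a node say about a given edge. The *Bethe entropy* is
$$\Phi(A)=V(A)-U(A\otimes\hat A)+\frac1k\,U\big(S\otimes\hat A^{\otimes k}\big).$$

## 3. Results for general hypergraphs

### 3.1 Conditional entropy

**Theorem 3.1.** *For all $k,r,\lambda,f,g$,*
$$\lim_{n\to\infty}\frac{H(M\mid X)}n=h(\lambda):=\max_{A\in\mathcal P}\Phi(A),$$
*and $\iota/n\to h(\lambda)$ in probability. The maximum is attained at a solution of the cavity equation*
$$A=S\otimes\hat A^{\otimes(k-1)}.\tag{1}$$

*Proof.* Proposition C.2 gives convergence in $L^1$ conditionally on $b$, uniformly over $|kb-\lambda n|\le\tau\sqrt n$. The remaining values of $b$ have probability $O(\tau^{-2})$, and $\mathbb E[\iota\mid b]\le(a+b)\log2$. Let $\tau\to\infty$. The last claim is part of Lemma A.4. ∎

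### 3.2 Recovery thresholds

Factors close to $M$ are controlled by a square-root union bound. Let $\Sigma_\ell$ be the sum of $\sqrt{R(M')}$ over all $r$-factors with $|M'\setminus M|=\ell$.

**Lemma 3.2.** *There is a constant $C=C(k,r)$ such that, for every $M$ and $\ell\ge1$,*
$$\mathbb E[\Sigma_\ell\mid M]\le\big(C\lambda B^2(\ell/n)^{k-2}\big)^\ell.\tag{2}$$
*For $k=2$, also*
$$\mathbb E[\Sigma_\ell\mid M]\le(rn\rho B^2)^\ell\,e^{-\ell(\ell-1)/(rn)}.\tag{3}$$

*Proof.* Each of the $2\ell$ sets in $M\triangle M'$ contributes a Hellinger affinity $\sqrt\rho\,B$. Hence $\mathbb E\sqrt{R(M')}=(\rho B^2)^\ell$. A factor $M'$ is obtained by deleting $\ell$ edges and regrouping their $k\ell$ node occurrences. The number of choices is at most
$$\binom a\ell\frac{(k\ell)!}{\ell!\,k!^{\ell}}.$$
The bounds $\binom a\ell\le(ea/\ell)^\ell$ and $(k\ell)!/\ell!\le(k\ell)^{(k-1)\ell}$ give (2). For $k=2$, with $(a)_\ell$ the falling factorial, the count equals
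$$(a)_\ell\binom{2\ell}\ell2^{-\ell}\le(2a)^\ell e^{-\ell(\ell-1)/(2a)},$$
which gives (3). ∎

**Theorem 3.3.** *Assume $B>0$, and let $\lambda_c=\inf\{\lambda:h(\lambda)>0\}$. Then $0<\lambda_c<\infty$, and:*

1. *If $\lambda<\lambda_c$, maximum likelihood achieves almost exact recovery. For $k\ge3$ it achieves exact recovery.*
2. *If $\lambda>\lambda_c$, then $\liminf\operatorname{err}_n(\lambda)>0$. For $k\ge3$ there is $\delta_0>0$ such that $\liminf\operatorname{err}_n(\lambda)\ge\delta_0$ for all $\lambda>\lambda_c$.*

*Proof.* *Part 1.* Choose $\lambda<\lambda'<\lambda_c$. Generate $X$ from data $X'$ with parameter $\lambda'$ by keeping each false edge with probability $\lambda/\lambda'$. A surviving factor keeps its likelihood ratio, so
$$\mathbb E\Big[\sum_{|M'\setminus M|\ge\delta n}R(M')\,\Big|\,M,X'\Big]\le e^{\iota'}(\lambda/\lambda')^{\delta n},$$
where $\iota'$ refers to $X'$. Theorem 3.1 gives $\iota'=o(n)$ in probability. A maximum likelihood estimator has $R(\hat M)\ge1$. Hence, for every $\delta>0$, we have $|\hat M\setminus M|<\delta n$ with probability tending to one.

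For $k\ge3$ and small $\delta$, (2) gives
$$\sum_{1\le\ell\le\delta n}\mathbb E\Sigma_\ell\to0,\tag{4}$$
and therefore $\mathbb P(\hat M=M)\to1$.

*Part 2.* By monotonicity, $h=h(\lambda)>0$. If $b\le2\lambda n/k$ and $\delta$ is small, at most $e^{hn/4}$ sets of observed edges lie within distance $\delta n$ of a given estimate. Every estimator therefore satisfies
$$\mathbb P\big(|\hat M\triangle M|\le\delta n\mid b\big)\le\mathbb P(\iota\le hn/2\mid b)+e^{-hn/4}.\tag{5}$$
The first claim follows from Theorem 3.1.

For $k\ge3$, choose $\delta_0$ so that (4) holds with $\delta=\delta_0$ for all $\lambda\le2\lambda_c$. Let $\lambda_c<\lambda\le2\lambda_c$. With probability tending to one, the factors with $|M'\setminus M|\le\delta_0n$ have total likelihood ratio at most $2$, whereas $e^\iota\ge e^{hn/2}$. A posterior sample $M'$ thus satisfies $\mathbb E|M'\triangle M|\ge(2\delta_0-o(1))n$. Since $M$ and $M'$ have the same law given $X$, the triangle inequality gives $\operatorname{err}_n\ge\delta_0-o(1)$. Monotonicity covers larger $\lambda$.

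*The threshold is nontrivial.* For small $\lambda$, (2) gives $\mathbb E\iota\le2\log(1+\sum_{\ell\ge1}\mathbb E\Sigma_\ell)=O(1)$. Hence $\lambda_c>0$.

Next write $f=\alpha f_0+(1-\alpha)f_1$, where $f_0,f_1$ are densities and $\alpha f_0=\min(f,g)$. Let $M_1$ consist of the planted edges whose weights are drawn from $f_1$. The configuration count of $r$-factors [9, 20] gives $H(M)\ge a(k-1)\log n-O(n)$. Subadditivity gives $H(M_1)\le(1-\alpha)a(k-1)\log n+O(n)$. Comparison with the law having no planted edges outside $M_1$ gives
$$I(M;X\mid M_1)\le\alpha a\log\frac1{\alpha\rho}.$$
Thus $h(\lambda)\ge(\alpha r/k)\log\lambda-C'$ with $C'$ independent of $\lambda$, and $\lambda_c<\infty$. ∎

**Example 3.4 (Unweighted hypergraph matching).** Let $r=1$, $k\ge3$ and $f=g$. The experiment $S$ is uninformative and drops out of $\Phi$. Exact and almost exact recovery have the common threshold
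$$\lambda_c=\inf\Big\{\lambda:\ \max_A\big[V(A)-U(A\otimes\hat A)+k^{-1}U(\hat A^{\otimes k})\big]>0\Big\}.$$

## 4. Results for graphs

For $k=2$ the threshold is explicit. We use a trial experiment whose log-likelihood ratio is spread uniformly under the geometric mean of its two outcome distributions. The log-likelihood ratio of a weight then acts as a negligible translation, and only the total mass of $\sqrt{fg}$ matters.

**Proposition 4.1.** *If $k=2$ and $r\lambda B^2>1$, then $h(\lambda)>0$.*

*Proof.* In terms of outcome densities,
$$U(A)=\sqrt{r\lambda}\int\sqrt{A_1A_0}\;\chi\Big(\log\frac{rA_1}{\lambda A_0}\Big),\tag{6}$$
where
$$\chi(y)=e^{y/2}\log(1+e^{-y})+e^{-y/2}\log(1+e^{y})$$
is positive and integrable. Formula (6) extends $U$ to pairs of finite measures. The extension is additive over disjoint sets of outcomes and is bounded by a constant times the total mass. Outcomes which reveal the bit contribute zero.

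Fix $T>0$, and define two pairs of densities on $[-T,T]$ by
$$G=\big(e^{y/2}/r,\ e^{-y/2}/\lambda\big),\qquad G'=\big(e^{-y/2},\ e^{y/2}\big).$$
For small $t\ge0$, let $A^t$ return a real number according to $tG$, and otherwise reveal the bit.

Consider a list produced by $\hat A^t$. If it has no real entry, it reveals the bit. If it has one real entry $y$, it is ambiguous only when it contains exactly $r-1$ revealed ones. This outcome has density $te^{-y/2}(1+O(t))$ under bit one and $te^{y/2}(1+O(t))$ under bit zero. The number of revealed zeros and the order of the list are then uninformative. Lists with two or more real entries have mass $O(t^2)$. Consequently,
$$U(G\otimes\hat A^t)=t\,U(G\otimes G')+o(t),$$
$$U(S\otimes\hat A^t\otimes\hat A^t)=t^2\,U(S\otimes G'\otimes G')+o(t^2).$$

We have $U(A^t\otimes\hat A^t)=t\,U(G\otimes\hat A^t)$, and Lemma A.2 gives $V(A^t)=\int_0^tU(G\otimes\hat A^s)\,ds$. Therefore
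$$\Phi(A^t)=\frac{t^2}2\big[U(S\otimes G'\otimes G')-U(G\otimes G')\big]+o(t^2).\tag{7}$$

By (6),
$$U(G\otimes G')=\iint_{[-T,T]^2}\chi(y-y')\,dy\,dy'\le2T\int\chi,$$
whereas
$$\frac{U(S\otimes G'\otimes G')}{2T}=\sqrt{r\lambda}\int\sqrt{fg}\int_{\mathbb R}\chi\Big(\log\frac{rf}{\lambda g}-s\Big)\Big(1-\frac{|s|}{2T}\Big)_+ds.$$
By monotone convergence, the last expression tends to $\sqrt{r\lambda}\,B\int\chi>\int\chi$ as $T\to\infty$. The bracket in (7) is thus positive for large $T$, and $\Phi(A^t)>0$ for small $t>0$. ∎

**Theorem 4.2.** *For $k=2$ and every $r\ge1$, almost exact recovery is possible if and only if*
$$D_{1/2}(f,g)\ge\log(r\lambda).$$
*In that case maximum likelihood achieves it. Otherwise,*
$$0<\liminf\operatorname{err}_n\le\limsup\operatorname{err}_n\le2r\big(\log(r\lambda)-D_{1/2}(f,g)\big).$$

*Proof.* By (3), for every $\delta>0$ the sum of $\mathbb E\Sigma_\ell$ over $\ell\ge(r\log_+(r\lambda B^2)+\delta)n$ tends to zero. This proves both positive statements for maximum likelihood. The converse follows from Proposition 4.1, Theorem 3.1 and (5). ∎

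Here maximum likelihood is a maximum-weight $r$-factor problem, which is solvable in polynomial time.

**Corollary 4.3.** *Let $M$ instead be a uniformly random Hamiltonian cycle. Almost exact recovery is possible if and only if $D_{1/2}(f,g)\ge\log(2\lambda)$.*

*Proof.* Sufficiency follows because (3) holds for every $M$.

For necessity, the model is the 2-factor model conditioned on an event of probability $\Theta(n^{-1/2})$ [20], and this event is independent of $b$. If $2\lambda B^2>1$, Propositions 4.1 and C.2 show that (5) is $O(n^{-1}\log^2n)$ whenever $|2b-\lambda n|\le\tau\sqrt n$. The success probability therefore still vanishes after conditioning. Let $\tau\to\infty$. ∎

**Example 4.4 (Normal weights).** For $f=\mathcal N(\mu,1)$ and $g=\mathcal N(0,1)$, almost exact recovery is possible if and only if $\mu^2\ge4\log(r\lambda)$.

**Example 4.5 (Exponential weights on the complete graph).** Let planted weights be exponential with rate $\theta$, and give every other pair an exponential weight with mean $n$. Then $\rho=1$ and $nB^2\le4/\theta$. The nonasymptotic bound (3) gives almost exact recovery for $\theta\ge4r$.

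For $\theta<4r$, choose $T$ and $\beta<1$ with $r\beta(\int_0^T\sqrt f)^2>1$. Consider the sparse model with $g$ uniform on $[0,T]$ and $\lambda=\beta T$. For large $n$ we have $\rho g(y)\le n^{-1}e^{-y/n}$. The complete data can thus be simulated by filling in the absent pairs of the sparse data, and Theorem 4.2 rules out almost exact recovery. The threshold is $\theta=4r$, as predicted in [18].

## 5. Technical comparison with related work

The converses in [10, 11] construct many alternating cycles in the observed graph. Proposition 4.1 replaces such constructions by one trial experiment. The appearance of the Hellinger affinity near perfect knowledge parallels the stability condition in coding theory [16] and the linearised cavity computations in [17, 18].

Our proof of Theorem 3.1 uses several established ideas:

- interpolation over unused half-edges [14];
- decorrelation by revealing a few labels [15];
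- adaptive interpolation paths [4];
- concentration of posterior statistics under small perturbations [5].

General entropy formulas for random factor graphs appear in [7, 8]. They assume positive weight functions, a symmetry condition and a convexity condition. Our constraints are hard and asymmetric in the two labels, so those theorems do not apply directly.

The central new step is Lemma A.3, which derives the required convexity for "exactly $r$" constraints from the log-concavity of Bernoulli sums. We handle hard constraints by estimating posterior probabilities of true labels, which never vanish.

## 6. Conclusions and future work

In graphs, the Rényi divergence of order $1/2$ determines the recovery threshold of a planted factor. For $k\ge3$ the same divergence excludes nearby competitors, and the threshold is the point where the maximum Bethe entropy becomes positive.

For $k\ge3$ we do not give a closed form for $\lambda_c$, treat $\lambda=\lambda_c$, or provide an efficient estimator. We also do not prove that numerical iteration of (1) finds the maximising solution.

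## References

1. U. Adomaityte, A. Toshniwal, G. Sicuro, L. Zdeborová (2022). Planted matching problems on random hypergraphs. *Phys. Rev. E* 106.
2. K. Avrachenkov, M. Dreveton, L. Leskelä (2020). Community recovery in non-binary and temporal stochastic block models. arXiv:2008.04790.
3. V. Bagaria, J. Ding, D. Tse, Y. Wu, J. Xu (2020). Hidden Hamiltonian cycle recovery via linear programming. *Oper. Res.* 68.
4. J. Barbier, N. Macris (2019). The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. *Probab. Theory Related Fields* 174.
5. J. Barbier, D. Panchenko (2022). Strong replica symmetry in high-dimensional optimal Bayesian inference. *Comm. Math. Phys.* 393.
6. M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola, L. Zdeborová (2010). Inference in particle tracking experiments by passing messages between images. *PNAS* 107.
7. A. Coja-Oghlan, M. Hahn-Klimroth, P. Loick, N. Müller, K. Panagiotou, M. Pasch (2021). Inference and mutual information on random factor graphs. *STACS*.
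8. A. Coja-Oghlan, F. Krzakala, W. Perkins, L. Zdeborová (2018). Information-theoretic thresholds from the cavity method. *Adv. Math.* 333.
9. C. Cooper, A. Frieze, M. Molloy, B. Reed (1996). Perfect matchings in random $r$-regular, $s$-uniform hypergraphs. *Combin. Probab. Comput.* 5.
10. J. Ding, Y. Wu, J. Xu, D. Yang (2023). The planted matching problem: sharp threshold and infinite-order phase transition. *Probab. Theory Related Fields* 187.
11. J. Gaudio, C. Sandon, J. Xu, D. Yang (2025). "All-Something-Nothing" phase transitions in planted $k$-factor recovery. *COLT*.
12. Z. Hou, J. Liu (2026). Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335.
13. M. Moharrami, C. Moore, J. Xu (2021). The planted matching problem: phase transitions and exact results. *Ann. Appl. Probab.* 31.
14. A. Montanari (2005). Tight bounds for LDPC and LDGM codes under MAP decoding. *IEEE Trans. Inform. Theory* 51.
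15. A. Montanari (2008). Estimating random variables from random sparse observations. *European Trans. Telecommun.* 19.
16. T. Richardson, R. Urbanke (2008). *Modern Coding Theory*. Cambridge University Press.
17. G. Semerjian, G. Sicuro, L. Zdeborová (2020). Recovery thresholds in the sparse planted matching problem. *Phys. Rev. E* 102.
18. G. Sicuro, L. Zdeborová (2021). The planted $k$-factor problem. *J. Phys. A* 54.
19. L. Villani, D. Yang (2026). Planted matchings in random hypergraphs. arXiv:2612.05323.
20. N. Wormald (1999). Models of random regular graphs. In *Surveys in Combinatorics*. Cambridge University Press.

## Appendix A. Preliminaries

We replace outcomes by their posterior probabilities, which are sufficient statistics. All observation spaces are then standard Borel. Write $q(1)=q$ and $q(0)=1-q$, and likewise for $p$. In this representation $A_z$ has density $q(z)/p(z)$ with respect to $A$.

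Both $U$ and $V$ take values in $[0,c\log2]$. The operations $U$, $V$, $\otimes$ and $A\mapsto\hat A$ are weakly continuous. Indeed, for fixed list length they are described by integrals of continuous functions against product measures, and long lists contribute uniformly little.

**Lemma A.1.** *The numbers $U(K\otimes W)$, $K\in\mathcal P$, determine $W\in\mathcal P$.*

*Proof.* Taking $K$ supported on $\{0,s,1\}$ yields the conditional entropy of a $\operatorname{Ber}(s)$ bit observed through $W$. Up to an affine function of $s$, this entropy equals
$$-\varphi(s)-\varphi(1-s)+\int\varphi\Big(1+\frac{(s-p)(q-p)}{p(1-p)}\Big)W(dq).$$
Its Taylor coefficients at $s=p$ give all central moments of $W$ of order at least two. ∎

Given $D$, the functional $V$ is the diagonal of a multilinear form, because each coordinate can be observed through its own experiment. We write $V'_A$ and $V''_A$ for the resulting first and second variations, averaged over $D$.

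**Lemma A.2.** *For $A,K,K'\in\mathcal P$,*
$$V'_A[K-K']=U(K\otimes\hat A)-U(K'\otimes\hat A).$$

*Proof.* Fix $D$, and let $o$ denote the outcomes. In the identity
$$H(z\mid o)=H(z_i\mid o)+H(z\mid z_i,o_{-i}),$$
only the first term depends on the experiment at coordinate $i$. Sum over $i$ and average over $D$. A size-biased Poisson variable minus one is again Poisson. Hence $o_{-i}$ has measure $r\hat A_1$ on $\{z_i=1\}$ and $\lambda\hat A_0$ on $\{z_i=0\}$, which gives the formula. ∎

**Lemma A.3.** *For $A,A'\in\mathcal P$,*
$$\Delta(A',A):=V(A')-U(A'\otimes\hat A)-V(A)+U(A\otimes\hat A)\ge0.$$
*Equality implies $\hat A'=\hat A$.*

*Proof.* Fix $D$. Let $Z(q_1,\dots,q_D)$ be the probability that independent $\operatorname{Ber}(q_i)$ variables sum to $r$, and put $Z_*=Z(p,\dots,p)$. The conditional entropy given $D$ is
$$\frac1{Z_*}\int\Big[\varphi(Z)-\sum_{|z|=r}\varphi\Big(\prod_iq_i(z_i)\Big)\Big]\,dA^D.$$
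Since $A$ has mean $p$, the second term contributes an affine function of $A$. The second variation is therefore
$$\frac{D(D-1)}{Z_*}\int\varphi(Z)\,\xi(dq_1)\,\xi'(dq_2)\,dA^{D-2},$$
where $\xi,\xi'$ are finite signed measures annihilating affine functions. These expressions are absolutely summable against the law of $D$.

Fix $q_3,\dots,q_D$, and let $\pi_j$ be the probability that their Bernoulli variables sum to $j$. Then $Z$ is the bilinear form in $(1-q_1,q_1)$ and $(1-q_2,q_2)$ with matrix
$$\begin{pmatrix}\pi_r&\pi_{r-1}\\ \pi_{r-1}&\pi_{r-2}\end{pmatrix}.$$
The law of a Bernoulli sum is log-concave, so this nonnegative matrix has nonpositive determinant. Its spectral decomposition gives
$$Z=u(q_1)u(q_2)-v(q_1)v(q_2),$$
with $u,v$ affine and $u\ge0$. Nonnegativity of $Z$ at $q_1=q_2$ gives $|v|\le u$.

Put $w_j=u\cdot(v/u)^j$, with value zero where $u=0$. The power series of $\varphi(1-s)$ converges uniformly on $[-1,1]$ and gives
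$$\varphi(Z)=Z\log u(q_1)+Z\log u(q_2)-v(q_1)v(q_2)+\sum_{j\ge2}\frac{w_j(q_1)w_j(q_2)}{j(j-1)}.$$
Each of the first three terms is bounded and affine in at least one variable, so it integrates to zero. Thus $V''_A$ is positive semidefinite.

Let $\xi=A'-A$ and $A^t=A+t\xi$. By Lemma A.2,
$$\Delta(A',A)=\int_0^1(1-t)\,V''_{A^t}[\xi,\xi]\,dt\ge0.$$
If equality holds, Cauchy–Schwarz gives $V''_{A^t}[\xi,\xi']=0$ for all $t$ and $\xi'$. Hence $V'_A=V'_{A'}$. Apply Lemma A.2 with $K'$ the experiment which reveals the bit, and then Lemma A.1. ∎

For a probability measure $\omega$ on $\mathcal P$, put $W_\omega=\int\hat A\,\omega(dA)$ and
$$\Psi(\omega)=\frac1kU\big(S\otimes W_\omega^{\otimes k}\big)+\int\big[V(A)-U(A\otimes\hat A)\big]\,\omega(dA).$$

**Lemma A.4.** *We have $\max\Psi=\max\Phi=\Phi(A^*)$ for a solution $A^*$ of (1).*

*Proof.* By compactness, $\Psi$ has a maximiser $\omega$. Put $A^*=S\otimes W_\omega^{\otimes(k-1)}$. The derivative of $\Psi$ from $\omega$ towards the point mass at $A^*$ equals $\int\Delta(A^*,A)\,\omega(dA)$, and it cannot be positive.

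By Lemma A.3, $\Delta(A^*,A)=0$ and $\hat A=\hat A^*$ for $\omega$-almost every $A$. Hence $A^*$ solves (1), and $\Psi(\omega)=\Phi(A^*)$. Finally, $\Psi$ agrees with $\Phi$ on point masses. ∎

## Appendix B. An auxiliary model

### B.1 Sockets and probes

Fix $\tau>0$ and $0<\varepsilon<1/2$. Let $b$ satisfy $|kb-\lambda n|\le\tau\sqrt n$, and put $m=a+b$ and $N=\lfloor(1-\varepsilon)n\rfloor$. Unless stated otherwise, constants may depend on $\tau$ and $\varepsilon$. All estimates are uniform in $b$, in the pin rate and in the probe experiments introduced below.

There are $m$ abstract edges. Their label vector $x\in\{0,1\}^m$ is uniform among vectors with $a$ ones. Each edge displays an outcome of $S$. It is also *pinned*, meaning that its label is shown, independently with probability $\eta$. Each edge has $k$ *sockets*, which inherit its label.

A *probe* draws a pattern $z\in\{0,1\}^D$ and possibly a mark $y$. For each $i$ it picks a uniformly random unused socket with label $z_i$. It reports the list of sockets and the mark. We use two kinds.

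- A *node probe* has $D=r+\operatorname{Poi}(\lambda)$, a uniform pattern with $r$ ones, and no mark.
- A *$W$-probe* has $D\sim\operatorname{Poi}(c)$ and independent $\operatorname{Ber}(p)$ pattern entries. Its mark consists of one outcome of $W$ for each entry.

A *system* consists of the edges and $N$ or $N-1$ probes, and $Y$ denotes its data. Given the patterns, the sockets are chosen by a uniform label-preserving injection. The order of the probes is therefore immaterial. If the sockets run out, an event of probability $e^{-\Omega(n)}$, then $x$ is disclosed.

The unused sockets form the *pool*. Every probe uses on average $r$ sockets of label one and $\lambda$ of label zero. Call the pool *regular* if its two label counts are within $n^{2/3}$ of $\varepsilon rn$ and $\varepsilon\lambda n$. This fails with probability $\exp(-\Omega(n^{1/3}))$.

### B.2 Concentration

**Lemma B.1.** *In every system, $\iota(Y)=-\log\mathbb P(x\mid Y)$ has variance $O(n\log^2n)$. This remains true if each pool socket independently displays, with some given probability, an outcome of an experiment $K$.*

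*Proof.* By symmetry we may fix $x$. Define
$$\Theta=\max_{\emptyset\ne F\subset[m]}\frac{-\log\mathbb P(x_F\mid Y)}{|F|}.$$
For fixed $F$, the numerator exceeds $s$ with probability at most $2^{|F|}e^{-s}$. Thus $\mathbb P(\Theta>s)\le\sum_{j\ge1}(2me^{-s})^j$, and $\mathbb E\Theta^4=O(\log^4n)$. Since $\iota(Y)\le m\Theta$, running out of sockets contributes negligibly below.

Expose the private randomness of each edge, including the potential $K$-outcomes of its sockets, and then expose each probe. A squared martingale increment has mean at most $\mathbb E(\iota(Y)-\iota(Y'))^2$, where $Y'$ is obtained by resampling that step and coupling the later steps.

Resampling an edge affects only that edge. Now resample a probe, with old and new lengths $D,D'$, and keep all later patterns and marks. Ordered samples without replacement from two sets can be coupled to differ in at most as many positions as the symmetric difference has elements. Indeed, when an element is removed from a set, replace it in the sample, if necessary, by a uniform unsampled element. Hence all sockets of the resampled probe, and all changed sockets, belong to a set $F$ of $O(1+D+D')$ edges.

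The likelihood of a labelling $x'$ is a product of edge terms and probe terms, divided by $(ka)_{u_1}(kb)_{u_0}$. Here $u_j$ counts used sockets with label $j$ under $x'$. Suppose $x'_F=x_F$. In the likelihood ratio of $x'$ to $x$, the edge and probe terms are then the same for $Y$ and $Y'$. The falling factorials change the ratio by a factor $n^{O(D+D')}$. Splitting
$$\iota(Y)=-\log\mathbb P(x_F\mid Y)-\log\mathbb P(x\mid x_F,Y),$$
we obtain
$$|\iota(Y)-\iota(Y')|\le|F|(\Theta+\Theta')+O\big((D+D')\log n\big).$$
By Cauchy–Schwarz, its second moment is $O(\log^2n)$. There are $O(n)$ steps. ∎

### B.3 Adding one probe

The *cavity experiment* of a system is defined as follows. Given a bit $z$, generate the system, pick a uniform pool socket with label $z$, and return that socket together with $Y$. If there is no such socket, reveal $z$.

Let $\kappa=n^{-1/3}$, and let $\Pi$ pin each edge independently with probability $\kappa$. The *sensitivity* of the system is
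$$\gamma=\frac1m\sum_eI(x_e;\Pi\mid Y).$$

**Lemma B.2.** *Consider a sequence of systems with $N-1$ probes and cavity experiments $A$. Adding a probe lowers $H(x\mid Y)$ by $O(1)$. If $\gamma\to0$, the decrease is*

- *$U(A)-V(A)+o(1)$ for a node probe;*
- *$U(A)-U(A\otimes W)+o(1)$ for a $W$-probe, uniformly in $W$.*

*Proof.* Let $q_s$ be the posterior probability that socket $s$ has label one. Let $A_Y$ be the empirical law of the $q_s$ over the pool. In the first two steps we assume $\gamma\to0$.

*(i) Independence.* Fix $D$. With probability $1-o(1)$, the set pinned by $\Pi$ has at least $D$ edges, and we may sample uniformly from it. By the chain rule, for $D$ uniform distinct edges, the expected relative entropy of their joint posterior with respect to the product of its marginals is at most $D\gamma+o(1)$.

A regular pool contains a fixed positive fraction of all sockets. By Pinsker's inequality, the joint posterior of $D$ uniform pool sockets is therefore within $o(1)$ of the product of its marginals, in expected total variation.

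*(ii) Concentration of $A_Y$.* Fix $K\in\mathcal P$. Let $I_K(q)$ be the mutual information between a $\operatorname{Ber}(q)$ bit and its $K$-outcome, a continuous function of $q$. Let $O$ show a $K$-outcome at each pool socket independently with probability $\kappa/k$. By the chain rule,
$$\Gamma(Y):=\mathbb E\big[\iota(Y)-\iota(Y,O)\mid Y\big]=\frac\kappa k\sum_{s\in\text{pool}}\mathbb E\big[I_K(q'_s)\mid Y\big],$$
where $q'_s$ is the posterior given $Y$ and the part of $O$ preceding $s$.

An edge has a displayed socket with probability at most $\kappa$, so $O$ can be simulated from $(Y,\Pi)$. Pinsker's inequality gives $\mathbb E\sum_s|q'_s-q_s|\le km\sqrt\gamma=o(n)$. Lemma B.1 shows that $\Gamma$ has standard deviation $O(\sqrt n\log n)=o(\kappa n)$. Thus $\int I_K\,dA_Y$ differs from a deterministic sequence by $o(1)$ in probability.

Pass to a subsequence along which $A_Y$ converges in law to a random measure $A^\infty$. Regularity of the pool gives $A^\infty\in\mathcal P$. For each $K$, the quantity
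$$c\int I_K\,dA^\infty=U(A^\infty)-U(A^\infty\otimes K)$$
is almost surely constant. Use a countable dense set of $K$ which includes the revealing experiment. Lemma A.1 then shows that $A^\infty$ is deterministic.

Choosing a $\operatorname{Ber}(p)$ label and then a pool socket with that label differs from choosing a uniform pool socket by $o(1)$ in total variation. Hence also $A\to A^\infty$.

*(iii) Information gained.* Condition on the length $D$ of the new probe. Let $\nu$ be the law of its mark, and let $\psi(z,y)$ be the density of its pattern and mark with respect to $\operatorname{Ber}(p)^D\times\nu$. For both kinds of probe, $\psi\le C^D$.

For a regular pool and fixed $D$, the report $(s,y)$ has density $(1+o(1))\psi(x_s,y)$ given $(x,Y)$, with respect to a uniform tuple of distinct pool sockets and $\nu$. For $D\le\sqrt n$ this density is at most $C_1^D$, so the information gained is $O(D)$. Irregular pools and larger $D$ contribute $o(1)$ in total, since $H(x)=O(n)$. This proves the $O(1)$ bound and lets us treat each $D$ separately.

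For fixed $D$, the information gained is
$$\mathbb E\int\big[\langle\varphi(\psi)\rangle-\varphi(\langle\psi\rangle)\big]\,d\nu+o(1),$$
where $\langle\cdot\rangle$ averages over the posterior labels of $D$ uniform pool sockets. By (i) and (ii), we may replace this posterior by $\prod_iq_i(z_i)$, with the $q_i$ independently drawn from $A$. The error is uniform in $y$ and $W$ because $\psi$ is bounded.

The result is $\mathbb E\log(\psi(z,y)/\langle\psi\rangle)$, where $(z,y)$ follows the law of the probe and $q_i$ is an $A$-outcome for $z_i$. The posterior of $z$ given $(q,y)$ is $\psi(z,y)\prod_iq_i(z_i)/\langle\psi\rangle$. The information therefore equals
$$-\mathbb E\sum_i\log q_i(z_i)-H(z\mid q,y)+o(1).$$
After averaging over $D$, the first term is $U(A)$. The entropy term is $V(A)$ for a node probe and $U(A\otimes W)$ for a $W$-probe. ∎

## Appendix C. Proof of the entropy formula

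### C.1 Interpolation

**Proposition C.1.** *For the system with $N$ node probes and no pins,*
$$\big|n^{-1}H(x\mid Y)-h(\lambda)\big|\le C\varepsilon\log(1/\varepsilon)+o(1),$$
*where $C$ does not depend on $\varepsilon$.*

*Proof.* Given $\eta$ and $W_1,\dots,W_N$, let $H_i$ be the conditional entropy in the system with probes $W_1,\dots,W_i$ and $N-i$ node probes. Let $Y_i$ be its data with probe $i$ omitted. Denote the cavity experiment and sensitivity of $Y_i$ by $A^i$ and $\gamma_i$. They depend only on $\eta$ and $W_1,\dots,W_{i-1}$. We use two rules:

- (a) $W_i=\hat A$ for a fixed $A\in\mathcal P$;
- (b) $W_i=\hat A^i$, defined recursively.

*(i) Choice of pin rate.* Under either rule, the data $Y_i$ at a smaller pin rate can be simulated from the data $Y_i$ at a larger one. For (a), forget some pins. For (b), use induction on $i$. If the earlier experiments at the smaller rate can be simulated from those at the larger rate, transform their marks and forget some pins. This preserves the socket lists, so it also simulates $A^i$. Applying that simulation to each entry of a list simulates $\hat A^i$.

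Let $L=\lfloor n^{1/6}\rfloor$ and $\eta_j=1-(1-\kappa)^j$ for $0\le j\le L$. Write $e_i(j)=m^{-1}\sum_eH(x_e\mid Y_i)$ at rate $\eta_j$. The same simulation produces $(Y_i,\Pi)$ at rate $\eta_j$ from $Y_i$ at rate $\eta_{j+1}$. Hence
$$\gamma_i(\eta_j)\le e_i(j)-e_i(j+1).$$
Summing over $i$ and $j$ gives a rate $\eta\le n^{-1/6}$ with $N^{-1}\sum_i\gamma_i\le(\log2)/L$. Fix this rate. Its pins change $H_0$ by $o(n)$.

*(ii) Telescoping.* All but $o(N)$ indices satisfy $\gamma_i\le L^{-1/2}$. Lemma B.2 therefore gives
$$H_0-H_N=\sum_{i=1}^N\big[V(A^i)-U(A^i\otimes W_i)\big]+o(n).\tag{8}$$

*(iii) The final system.* Put $\bar W=N^{-1}\sum_iW_i$. By Poisson superposition, given the labels and the set of used sockets, each used socket has an independent uniform probe index $i$ and an outcome of $W_i$. In other words, it has an outcome of $\bar W$.

Let $Y^\circ$ consist of the weights and an outcome of $\bar W$ at every socket. The final data and $Y^\circ$ become equivalent once we disclose the pool, the pins, and the labels of all edges with a pool socket. This disclosure has entropy at most $C\varepsilon\log(1/\varepsilon)n+o(n)$, with $C$ independent of $\varepsilon$.

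Let $\mathbb P^\circ$ refer to the prior with independent $\operatorname{Ber}(p)$ labels. Its posterior given $Y^\circ$ is a product. Summing over the $a$ planted and $b$ false edges gives
$$\mathbb E\big[-\log\mathbb P^\circ(x\mid Y^\circ)\big]=\frac nk\,U\big(S\otimes\bar W^{\otimes k}\big)+O(\sqrt n).$$
The true posterior is obtained by conditioning on $|x|=a$. By nonnegativity of relative entropy, this changes the expectation by
$$0\le\mathbb E\big[-\log\mathbb P^\circ(|x|=a\mid Y^\circ)\big]\le-\log\mathbb P^\circ(|x|=a)=O(\log n).$$

*(iv) Conclusion.* Combining (8) with (iii), up to an error $C\varepsilon\log(1/\varepsilon)+o(1)$ the ratio $H_0/n$ equals
$$\frac1kU\big(S\otimes\bar W^{\otimes k}\big)+\frac1N\sum_{i=1}^N\big[V(A^i)-U(A^i\otimes W_i)\big].$$
Under rule (a), this is at least $\Phi(A)$ by Lemma A.3, and we take $A$ to be a maximiser. Under rule (b), it equals $\Psi(N^{-1}\sum_i\delta_{A^i})$, which is at most $h(\lambda)$ by Lemma A.4. ∎

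### C.2 Return to the planted factor model

**Proposition C.2.** *Fix $\tau,\delta>0$. In the planted factor model, uniformly over $|kb-\lambda n|\le\tau\sqrt n$,*
$$\mathbb E\big[\,|\iota/n-h(\lambda)|\,\big|\,b\big]\to0,$$
$$\mathbb P\big(|\iota/n-h(\lambda)|>\delta\mid b\big)=O(n^{-1}\log^2n).$$

*Proof.* Distribute the sockets of label one uniformly among the $n$ nodes, with $r$ at each node. Send each socket of label zero to an independent uniform node. Call the configuration *simple* if its edges are distinct $k$-sets.

The planted part is simple with probability bounded away from zero, by the standard configuration model estimate for fixed $r$ and $k$ [9, 20]. Each of the $O(n)$ false edges then violates simplicity with conditional probability $O(1/n)$. The whole configuration is thus simple with probability bounded away from zero.

Conditioned on simplicity, this is the planted factor model given $b$, with edges and sockets randomly numbered. Simplicity is an observed event and does not alter the posterior. It suffices to prove both claims for the unconditioned configuration.

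Let $Y$ retain the weights and the randomly ordered socket lists of the first $N$ nodes. If these lists contain $j$ false sockets in total, the density of $(x,Y)$ with respect to the system of $N$ node probes is
$$\frac{\mathbb P(\operatorname{Poi}(\lambda(n-N))=kb-j)}{\mathbb P(\operatorname{Poi}(\lambda n)=kb)}\le C(\varepsilon,\tau).$$
The number $j$ is observed, so the two posteriors agree. By Lemma B.1,
$$\mathbb E\big(\iota(Y)-\bar H\big)^2=O(n\log^2n),\tag{9}$$
where $\bar H$ is the entropy in Proposition C.1.

Let $F$ be the set of edges with a socket at one of the last $n-N$ nodes. It is determined by $Y$, and $|F|\le2c\varepsilon n$ except with probability $e^{-\Omega(n)}$. Given $(x_F,Y)$, the omitted lists are independent of $x$.

Thus $\iota$ and $\iota(Y)$ each exceed $-\log\mathbb P(x\mid x_F,Y)$ by a term of the form $-\log\mathbb P(x_F\mid\cdot)$. Each such term is nonnegative and exceeds $|F|\log2+s$ with probability at most $e^{-s}$.

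Consequently $|\iota-\iota(Y)|\le2c\varepsilon n$ except with exponentially small probability, and $\mathbb E|\iota-\iota(Y)|\le2c\varepsilon n$ for large $n$. Combine this with (9), Chebyshev's inequality and Proposition C.1, taking $\varepsilon$ arbitrarily small. ∎
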